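\documentclass[reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[equation]{Note}
\newtheorem{question}[equation]{Question}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\hl}{\mathsf{hl}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\TC}{\mathsf{TC}^0}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\GapL}{\mathsf{GapL}}
\newcommand{\sharpL}{\#\mathsf{L}}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\sharpTISP}{\#\mathsf{TISP}}
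\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator*{\Res}{Res}

\title{Plethysm in logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guti\'errez, Ikenmeyer and Panova proved that $\GL_2$-plethysm coefficients can be
counted in polynomial time and $\log^2$ space when the outer partition has bounded
length. We prove that they are in $\sharpL$ for every outer partition, which answers
three of their questions. In fact they are computable in uniform $\TC$, even when only
the outer partition is written in unary. For every fixed $m$, the
$\GL_m$-plethysm coefficients with unary input are in uniform $\TC$ when the outer
partition has polylogarithmic Durfee size. Without this condition they are
$\GapL$-complete under truth-table reductions for every fixed $m\ge3$. So the
$\GL_m$-plethysm coefficients are log-space computable if and only if $m\le2$, unless
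the determinant is log-space computable. The same construction shows that counting skew
standard Young tableaux is as hard as the determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The plethysm coefficients are the non-negative integers defined by
$s_\mu[s_\nu]=\sum_\lambda a^\lambda_{\mu[\nu]}s_\lambda$. Those with
$\ell(\lambda)\le m$ describe how the composition of two Schur functors decomposes as a
representation of $\GL_m$, and we call them \emph{$\GL_m$-plethysm coefficients}.
Stanley's Problem~9 \cite{Sta00} asks for a combinatorial interpretation, which is often
formalised as membership in $\sharpP$. For functions computable in polynomial time that
membership is automatic. Guti\'errez, Ikenmeyer and Panova \cite{GIP26} therefore
proposed to use the smaller class $\sharpL$. This leads to the following problem.
\begin{quote}\itshape
Fix $m$. How much memory does a machine need in order to count, or to compute, the
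$\GL_m$-plethysm coefficients?
\end{quote}
The main theorem of \cite{GIP26} treats $m=2$ and $\nu=(k)$, with unary input and with
$\ell(\mu)$ bounded by a constant. It places these coefficients in
$\sharpTISP(\poly(n),\log^2(n))\cap\GapL$, a class that contains $\sharpL$. We remove
the bound on $\ell(\mu)$ and determine the exact complexity. The classes and reductions
are defined in \S\ref{sec:prelim}.

\begin{thm}[$\GL_2$-plethysm coefficients]\label{thm:two}
The function $(\lambda,\mu,\nu)\mapsto a^\lambda_{\mu[\nu]}$, where $\ell(\lambda)\le2$
and $\mu,\nu$ are arbitrary, is in uniform $\TC$. In particular it is in $\FL$ and in
$\sharpL$. This holds for unary input, and also when $\mu$ is in unary and
$\lambda,\nu$ are in binary.
\end{thm}

With $\lambda,\nu$ in binary the function is complete for $\TC$, and with $\mu$ in
binary as well it is $\sharpP$-hard (Propositions~\ref{prop:TChard}
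and~\ref{prop:binary}). The next theorem shows what happens with more rows.

\begin{thm}[$\GL_m$-plethysm coefficients]\label{thm:many}
Fix $m\ge3$. Consider the function $(\lambda,\mu,\nu)\mapsto a^\lambda_{\mu[\nu]}$ for
$\ell(\lambda)\le m$, with unary input of length $N$.
\begin{enumerate}
\item[(a)] Fix $c$. On inputs where $\mu$ has Durfee size at most
$\lceil\log_2N\rceil^c$, the function is in uniform $\TC$, and hence in $\FL$ and
$\sharpL$.
\item[(b)] For unrestricted $\mu$, the function is in $\GapL$.
\item[(c)] It is $\GapL$-complete under log-space truth-table reductions, already for
$m=3$ and $\nu=(k)$. In particular, it is not in $\FL$ unless $\GapL\subseteq\FL$, which
would imply $\LL=\NL$.
\end{enumerate}
\end{thm}

These results bear on the questions of \cite{GIP26} as follows.
\begin{itemize}
\item \textbf{Question 6.4.} The Hermite coefficients $a^{(nk-r,r)}_{n[k]}$ are in
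$\sharpL$.
\item \textbf{Question 6.22.} The coefficients of $s_\mu(1,q,\dots,q^k)$ are in $\sharpL$
for $\mu$ of unbounded length.
\item \textbf{Question 6.29.} The $\log^2$-space bound holds for $\mu$ of unbounded
length, and improves to log-space.
\item \textbf{Question 5.17} asks whether $\#\SYT(\lambda/\mu)$ is in $\sharpL$. We do
not answer it, but we prove that this function is as hard as the determinant
(Theorem~\ref{thm:skew}). This rules out the method used in \cite{GIP26} for straight
shapes, unless $\LL=\NL$.
\end{itemize}
Our $\sharpL$ machines compute the answer and then branch accordingly, so they do not
give a new combinatorial rule. We also leave open whether the functions of
Theorem~\ref{thm:many}(b) are in $\sharpL$; see Question~\ref{q:open}.

\medskip

Computing plethysm coefficients with unboundedly many rows is $\sharpP$-hard
\cite{FI20}. Polynomial-time algorithms for the case where both $\ell(\lambda)$ and
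$|\mu|$ are fixed are given in \cite[Theorem~6.2]{CHPPW26}, extending
\cite{KM16,Pan25}. For two rows, Pak, Panova and Swanson \cite{PPS} found a positive
rule in terms of marked trees, on which the $\log^2$-space verifier of \cite{GIP26} is
built. Lauda and Panova \cite{LP26} recently extended the tree rule to Kronecker
coefficients with one two-row partition. Their space bound also has a $\log^2$ term, and
they recall the question about Hermite coefficients in \cite[\S8]{LP26}.

Our upper bounds use a different tool, the theorem of Hesse, Allender and Barrington
\cite{HAB02} on iterated multiplication. Extracting coefficients of products to solve
unary problems in small space or depth is an established technique; see
\cite{Kan10,EJT12}. For binary input we combine it with Sylvester's decomposition of the
denumerant into waves, for which a polynomial-time algorithm is given in \cite{XZ24}.
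The closest precursor of our lower bound is the theorem of Chaugule, Kumar, Limaye,
Mohapatra, She and Srinivasan \cite{CKLMSS} that Schur polynomials in independent
variables have small formulas only if the determinant does. Here the variables are
forced to be the weights of one representation of $\GL_3$, and so we encode the matrix
in the partition $\mu$ instead, by way of an interpolation problem in the plane.

\medskip

In \S\ref{sec:prelim} we collect the results that we quote. We treat two rows in
\S\ref{sec:two}, and prove the upper bounds for more rows in \S\ref{sec:many}. The
reductions from the determinant are in \S\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting and computing in log-space}
A partition is written \emph{in unary} as $1^{\mu_1}0\,1^{\mu_2}0\cdots$, and \emph{in
binary} as the list of the binary expansions of its parts. Outputs are in binary. Inputs
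that are malformed, or that violate a stated restriction, are sent to $0$.

The class $\FL$ consists of the functions computable in deterministic log-space. The
class $\sharpL$ consists of the functions that count accepting paths of a
non-deterministic log-space machine which always halts, and $\GapL=\sharpL-\sharpL$. We
write $\sharpTISP(t,s)$ for the counting class with time $t$ and space $s$.

Every non-negative $f\in\FL$ is in $\sharpL$; see \cite{AJ93} or \cite[\S2.4]{GIP26}.
Indeed, a machine can guess a binary string of the same length as $f(x)$, starting with
the most significant bit, and accept if it represents a number less than $f(x)$. The
bits of $f(x)$ are recomputed when they are needed.

\subsection{Arithmetic in constant depth}
We write $\TC$ for the class of functions computed by $\mathsf{DLOGTIME}$-uniform
threshold circuits of constant depth and polynomial size. It is contained in $\FL$. It is
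closed under composition, and under running polynomially many instances in parallel. In
$\TC$ one can sort a list, and one can count or search through a range of polynomial
size. In particular, integers of polynomial magnitude can be converted between unary and
binary, and factored.

\begin{thm}[{\cite{HAB02}}]\label{thm:HAB}
The following are in $\TC$: the sum and the product of a list of binary integers;
division with remainder; and the recovery of an integer $0\le X<p_1\cdots p_t$ from its
residues modulo distinct primes $p_1,\dots,p_t$ given in unary.
\end{thm}

Polynomials are always given by the list of all their coefficients up to a degree bound.
The next lemma is a standard consequence.

\begin{lem}[Products of polynomials]\label{lem:poly}
For fixed $m$, the sum and the product of a list of polynomials in
$\ZZ[x_1,\dots,x_m]$ are in $\TC$.
\end{lem}
\begin{proof}
Sums are taken coefficientwise. For products, let $E$ exceed the sum of the degree bounds
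and substitute $x_i=t^{E^{i-1}}$. This reduces to univariate polynomials $f_i$, whose
product $\sum_{j<E^m}c_jt^j$ has polynomial degree. Let $b-1$ exceed the sum of the bit
lengths of the norms $\|f_i\|_1$, so that $|c_j|<2^{b-1}$, and put $B=2^b$. The integer
$\prod_if_i(B)+\sum_{j<E^m}2^{b-1}B^j$ can be computed by Theorem~\ref{thm:HAB}. Its
digits in base $B$ are the numbers $c_j+2^{b-1}$.
\end{proof}

\subsection{Determinants and reductions}
The determinant of an integer matrix is complete for $\GapL$ under log-space many-one
reductions; see \cite{AO96,MV97}. We use the branching program of Mahajan and Vinay in
matrix form.

\begin{thm}[{\cite[\S3]{MV97}}]\label{thm:MV}
The polynomial $\det(y_{ij})_{1\le i,j\le d}$ is a specified entry of a product of $O(d)$
square matrices of order $O(d^2)$ with entries in $\{0,1,-1\}\cup\{y_{ij}\}$.
\end{thm}

The entries of these matrices are determined by comparing indices, so they can be
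written down in $\TC$.

We call a function $f$ \emph{determinant-hard} if the determinant of an integer matrix
can be computed as follows: a $\TC$ function produces a list of queries to $f$, and a
second $\TC$ function reads the matrix and the answers. Every $\GapL$ function then
reduces to $f$ by a log-space truth-table (that is, non-adaptive) reduction. If moreover
$f\in\FL$, then $\GapL\subseteq\FL$, and hence $\LL=\NL$.

\section{Two rows}\label{sec:two}

\subsection{Denumerants}
Given positive integers $h_1,\dots,h_n$ with $n\ge1$, put
\[
Q(q)=\prod_{i=1}^n(1-q^{h_i}),\qquad \den(R)=[q^R]\,\frac1{Q(q)} .
\]
Thus $\den(R)=0$ for $R<0$. If $R\ge0$ is in unary, then $\den(R)$ is a coefficient of
$\prod_i\sum_{j\le R}q^{jh_i}$, and Lemma~\ref{lem:poly} computes it. This observation
suffices for the unary case of Theorem~\ref{thm:two}. For the binary case we need more.

\begin{lem}[Denumerants]\label{lem:den}
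The function $(h_1,\dots,h_n,R)\mapsto\den(R)$, with the $h_i$ in unary and $R$ in
binary, is in $\TC$.
\end{lem}
\begin{proof}
Let $R\ge0$ and $h=\max_ih_i$. The form $\omega=q^{-R-1}Q(q)^{-1}dq$ has residue
$\den(R)$ at $0$ and is regular at infinity. Its other poles are roots of unity of order
at most $h$. Put $S_e=-\sum_{\zeta^e=1}\Res_{q=\zeta}\omega$. The residue theorem and
M\"obius inversion give
\begin{equation}\label{eq:waves}
\den(R)=\sum_{e=1}^h\ \sum_{f\mid e}\mathrm{Mob}(e/f)\,S_f,
\end{equation}
where $\mathrm{Mob}$ is the M\"obius function.

We express each $S_e$ through residues at $1$. Define
\[
\sum_jP_{e,j}\,q^j=\frac{Q(q^e)}{Q(q)}=\prod_{i=1}^n\sum_{t=0}^{e-1}q^{th_i},
\qquad
W(\rho)=-\Res_{w=1}\frac{dw}{w^{\rho+1}Q(w)}\quad(\rho\in\ZZ).
\]
Then $\omega=\sum_jP_{e,j}\,q^{j-R}Q(q^e)^{-1}\,dq/q$. If $\zeta^e=1$, the substitution
$q\mapsto\zeta q$ shows that the residue of the $j$th term at $\zeta$ is $\zeta^{j-R}$
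times its residue at $1$. Summing over $\zeta$ kills the terms with
$j\not\equiv R\pmod e$ and multiplies the others by $e$. In the local coordinate $w=q^e$
at $1$ we have $e\,dq/q=dw/w$. Hence
\begin{equation}\label{eq:Se}
S_e=\sum_{j\equiv R\ (\mathrm{mod}\ e)}P_{e,j}\,W\Big(\frac{R-j}{e}\Big).
\end{equation}

To evaluate $W$, substitute $w=1-t$. We have $Q(1-t)=t^nU(t)$, where $U\in\ZZ[t]$ has
constant term $H=h_1\cdots h_n$. So $W(\rho)=[t^{n-1}]\,(1-t)^{-\rho-1}U(t)^{-1}$.
Expanding both factors modulo $t^n$,
\begin{equation}\label{eq:W}
H^nW(\rho)=[t^{n-1}]\Bigg(\sum_{i=0}^{n-1}\frac{(\rho+1)\cdots(\rho+i)}{i!}\,t^i\Bigg)
\Bigg(\sum_{s=0}^{n-1}H^{n-1-s}\big(H-U(t)\big)^s\Bigg).
\end{equation}
Both factors have integer coefficients. By Theorem~\ref{thm:HAB} and
Lemma~\ref{lem:poly}, the right-hand side is in $\TC$ for binary $\rho$, and so are the
$P_{e,j}$. The sums \eqref{eq:Se} and \eqref{eq:waves} have polynomially many terms. We
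obtain $H^n\den(R)$, and finish with one division.
\end{proof}

\subsection{Principal specialisations}
For a partition $\mu\vdash n$ with $n\ge1$, write
$s_\mu(1,q,\dots,q^k)=\sum_{r\in\ZZ}c_r(\mu,k)\,q^r$, and put
$b(\mu)=\sum_i(i-1)\mu_i$. Let $\hl(u)$ and $\ct(u)$ be the hook length and the content
of a cell $u$ of $\mu$.

\begin{thm}[Principal specialisations]\label{thm:principal}
The function $(\mu,k,r)\mapsto c_r(\mu,k)$, with $\mu$ in unary and $k,r$ in binary, is
in $\TC$.
\end{thm}
\begin{proof}
The hook-content formula \cite[Theorem~7.21.2]{EC2} reads
\begin{equation}\label{eq:hc}
s_\mu(1,q,\dots,q^k)=q^{b(\mu)}\prod_{u\in\mu}\frac{1-q^{k+1+\ct(u)}}{1-q^{\hl(u)}} .
\end{equation}
If $\ell(\mu)>k+1$ then both sides vanish. The hook lengths and contents are obtained by
counting. Use Lemma~\ref{lem:poly} to expand
\[
\prod_{u\in\mu}\big(1-z\,q^{n+\ct(u)}\big)=\sum_{i,j}G_{ij}\,z^iq^j,
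\]
a polynomial of degree $O(n^2)$ that does not depend on $k$. Setting $z=q^{k+1-n}$ gives
the numerator of \eqref{eq:hc}. Therefore
\[
c_r(\mu,k)=\sum_{i,j}G_{ij}\,\den\big(r-b(\mu)-i(k+1-n)-j\big),
\]
where the $h_i$ are the hook lengths of $\mu$. Apply Lemma~\ref{lem:den} to all terms in
parallel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $n=|\mu|\ge1$. The coefficient is $0$ unless $|\lambda|=n|\nu|$ and
$\ell(\nu)\le2$, so assume both. For every two-row partition $\rho$ we have
\begin{equation}\label{eq:tworow}
(1-q)\,s_\rho(1,q)=q^{\rho_2}-q^{\rho_1+1}.
\end{equation}
If $|\rho|=|\lambda|$ then $\rho_1+1>\lambda_2$. Hence $a^\lambda_{\mu[\nu]}$ is the
coefficient of $q^{\lambda_2}$ in $(1-q)\,s_\mu[s_\nu(1,q)]$. Put $k=\nu_1-\nu_2$ and
$r=\lambda_2-n\nu_2$. Since $s_\nu(1,q)=q^{\nu_2}(1+q+\dots+q^k)$, we get
\[
a^\lambda_{\mu[\nu]}=c_r(\mu,k)-c_{r-1}(\mu,k).
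\]
This is in $\TC\subseteq\FL$ by Theorem~\ref{thm:principal}. The subtraction is carried
out deterministically and its result is non-negative, so the function is in $\sharpL$.
Unary input can first be converted to binary.
\end{proof}

\begin{note}
The Hermite coefficients equal the Kronecker coefficients
$g((nk-r,r),(n^k),(n^k))$, see \cite[\S6]{GIP26}, so these are in $\sharpL$ as well.
Theorem~6.30 of \cite{GIP26} gives $\sharpL$ membership for fixed $\mu$ when $|\mu|\le5$,
and for larger $\mu$ under a positivity conjecture. That conjecture is no longer needed
for this purpose.
\end{note}

\subsection{Sharpness}
Neither the class nor the encoding in Theorem~\ref{thm:two} can be improved, the latter
unless $\sharpP$ is computable in polynomial time.

\begin{prop}\label{prop:TChard}
With $\lambda$ and $k$ in binary, computing $a^\lambda_{4[k]}$ for $\ell(\lambda)\le2$
is complete for $\TC$ under $\AC$ Turing reductions.
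\end{prop}
\begin{proof}
By \eqref{eq:hc}, the number $F(t)=a^{(36t,12t)}_{4[12t]}$ counts the partitions of $12t$
into parts $2,3,4$. The number of parts equal to $3$ is even, say $4t-2j$, and so
\[
F(t)=\sum_{j=0}^{2t}\big(\lfloor3j/2\rfloor+1\big)=3t^2+3t+1 .
\]
Thus $F(s+t)-F(s)-F(t)+1=6st$. Given bits $x_0,\dots,x_{N-1}$, let $B>6N$ be a power of
two, and take $s=\sum_{i<N}x_iB^i$ and $t=\sum_{i<N}B^i$. The digit of $6st$ at
$B^{N-1}$ is $6\sum_ix_i$. This computes the majority function.
\end{proof}

\begin{prop}\label{prop:binary}
With $\lambda$ and $\mu$ in binary and $k$ in unary, computing $a^\lambda_{\mu[k]}$ for
$\ell(\lambda)\le2$ is $\sharpP$-hard under polynomial-time Turing reductions.
\end{prop}
\begin{proof}
We reduce from counting the subsets of positive binary integers $w_1,\dots,w_d$ that have
a given sum $T$, where $0\le T\le\sum_iw_i$. Adding $C=1+\sum_iw_i$ to every $w_i$, and
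$jC$ to $T$, retains exactly the solutions of cardinality $j$. Hence it suffices to
compute $[q^T]\prod_i(1-q^{w_i})$ for any such data.

Put $k=2d-1$ and $B=1+2\sum_iw_i$. List the numbers $iB$ and $iB+w_i$, for $1\le i\le d$,
as $l_1>\dots>l_{k+1}$, and let $\mu_i=l_i-(k+1-i)$. The differences $l_i-l_j$ with $i<j$
are $w_1,\dots,w_d$, together with numbers larger than $T$. By
\cite[I.3, Example~1]{Mac95},
\[
q^{-b(\mu)}s_\mu(1,q,\dots,q^k)\prod_{1\le i<j\le k+1}(1-q^{j-i})
=\prod_{1\le i<j\le k+1}(1-q^{l_i-l_j})
\equiv\prod_{i=1}^d(1-q^{w_i})\pmod{q^{T+1}}.
\]
The product on the left is $1-q$ times an explicit polynomial of degree $O(k^3)$. So we
need only $O(k^3)$ coefficients of $(1-q)s_\mu(1,q,\dots,q^k)$. By \eqref{eq:tworow},
each of them is $0$ or is $\pm a^\lambda_{\mu[k]}$ for an explicit two-row $\lambda$.
\end{proof}

\section{A bounded number of rows}\label{sec:many}

Fix $m$, and let $x=(x_1,\dots,x_m)$ and $\delta=(m-1,\dots,1,0)$. In this section all
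partitions are in unary, $N$ is the input length, and $n=|\mu|\ge1$. Let
$(\alpha_1,\dots,\alpha_d\mid\beta_1,\dots,\beta_d)$ be the Frobenius coordinates of
$\mu$, so that $d$ is its Durfee size. Giambelli's formula \cite[I.3, Example~9]{Mac95}
states that
\begin{equation}\label{eq:giambelli}
s_\mu=\det\big(s_{(\alpha_i\mid\beta_j)}\big)_{1\le i,j\le d},\qquad
s_{(\alpha\mid\beta)}=\sum_{t=0}^{\beta}(-1)^th_{\alpha+1+t}\,e_{\beta-t}.
\end{equation}
Let $Y$ be the $d\times d$ matrix with entries
$Y_{ij}=s_{(\alpha_i\mid\beta_j)}[s_\nu(x)]\in\ZZ[x]$. For $\ell(\lambda)\le m$, the
bialternant formula for $s_\lambda$ gives
\begin{equation}\label{eq:extract}
a^\lambda_{\mu[\nu]}=[x^{\lambda+\delta}]\ \prod_{i<j}(x_i-x_j)\cdot\det Y .
\end{equation}

\begin{lem}\label{lem:Y}
The polynomial $s_\nu(x)$ and the matrix $Y$ can be computed in $\TC$.
\end{lem}
\begin{proof}
A semistandard tableau $T$ of shape $\nu$ with entries at most $m$ is determined by the
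$m\times m$ array that counts the entries $j$ in row $i$. There are polynomially many
candidate arrays, and each is tested by a bounded number of linear equations and
inequalities. So we can list the tableaux and their monomials $x^T$, whose sum is
$s_\nu(x)$. For $j\le n$, the polynomials $h_j[s_\nu(x)]$ and $e_j[s_\nu(x)]$ are the
coefficients of $z^j$ in
\[
\prod_T\sum_{t=0}^n(zx^T)^t\qquad\text{and}\qquad\prod_T(1+zx^T),
\]
respectively. Conclude with Lemma~\ref{lem:poly} and \eqref{eq:giambelli}.
\end{proof}

By Theorem~\ref{thm:MV} and Lemma~\ref{lem:Y}, we can construct in $\TC$ a list of $O(d)$
matrices of order $O(d^2)$ over $\ZZ[x]$ such that $\det Y$ is a specified entry of their
product.

\begin{proof}[Proof of Theorem~\ref{thm:many}(a)]
Put $g=\lceil\sqrt{\log_2N}\,\rceil$. An entry of a product of at most $g$ of these
matrices is a sum of at most
\[
O(d^2)^g=2^{O(\sqrt{\log N}\log\log N)}\le N^{O(1)}
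\]
products of at most $g$ polynomials. So by Lemma~\ref{lem:poly} we can multiply the
matrices in consecutive blocks of length $g$ within $\TC$. Since $d\le g^{2c}$, a bounded
number of such rounds leaves a single matrix. Degrees and coefficient lengths stay
polynomial throughout. Finish with \eqref{eq:extract}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(b)]
We describe a non-deterministic machine that stores a sign, a matrix index, a position in
the list of matrices, and an exponent vector in $\ZZ^m$. These take $O(\log N)$ bits.

The machine guesses one of the $m!$ signed monomials of $\prod_{i<j}(x_i-x_j)$, and uses
it to initialise the sign and the exponent vector. It then walks through the matrices,
starting at the specified row. At each matrix it guesses the next index and an exponent
vector $\gamma$ within the degree bound. Let $\kappa$ be the coefficient of $x^\gamma$ in
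the entry selected; its bits are computable in log-space. If $\kappa=0$ the machine
rejects. Otherwise it multiplies the sign by the sign of $\kappa$, adds $\gamma$ to the
exponent vector, and branches into exactly $|\kappa|$ continuing paths as in
\S\ref{sec:prelim}. At the end it checks that it is at the specified column and that the
exponent vector is $\lambda+\delta$.

Let $f_+$ and $f_-$ count the paths that pass these checks with positive and negative
sign. Both are in $\sharpL$, and $f_+-f_-=a^\lambda_{\mu[\nu]}$ by \eqref{eq:extract}.
\end{proof}

\begin{question}\label{q:open}
Fix $m\ge3$. Are the $\GL_m$-plethysm coefficients in $\sharpL$ for unrestricted $\mu$?
\end{question}

Theorem~\ref{thm:many}(c) does not exclude this, since $\sharpL$ contains
determinant-hard functions. It does show that a positive answer cannot come from a
deterministic log-space computation, unless $\LL=\NL$.

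\section{Three rows and the determinant}\label{sec:hard}

Let $p$ be a prime and put $D=\binom{k+2}2$. We say that points
$(u_1,v_1),\dots,(u_D,v_D)$ of $\FF_p^2$ \emph{lie on a curve of degree $k$} if some
non-zero polynomial of total degree at most $k$ vanishes at all of them. Equivalently,
the $D\times D$ determinant
\begin{equation}\label{eq:V}
V=\det\big(u_l^{\,i}v_l^{\,j}\big)_{i+j\le k,\ 1\le l\le D}
\end{equation}
is zero. We first show that this condition can express the singularity of any matrix. We
then show that it is detected by a plethysm modulo $p$. All primes are written in unary.

\subsection{Points on a curve}
The construction starts from the pairwise intersection points of $k+2$ lines in general
position, a classical interpolation set of Chung and Yao \cite{CY77}. We delete the
points indexed by the edges of a graph and add the same number of new points on the
lines. The resulting linear system is of the type that occurs in Kalai's
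hyperconnectivity \cite{Kal85}. We use no results from these two papers.

\begin{prop}\label{prop:curve}
Let $M$ be an $n\times n$ matrix over $\FF_p$ with no zero column, where $p>8n^2+1$. From
$p$ and $M$ one can compute in $\TC$ an integer $k\le p-2$ and $\binom{k+2}2$ distinct
points of $\FF_p\times\FF_p^*$ which lie on a curve of degree $k$ if and only if $M$ is
singular.
\end{prop}
\begin{proof}
Let $E$ be the number of non-zero entries of $M$. Put $K=2n+2E\le4n^2$ and $k=K-2$. Let
$A=\{1,\dots,K\}\subset\FF_p^*$ and $\bar A=\FF_p^*\setminus A$. Then
$|\bar A|>(p-1)/2>K$.

\emph{The graph.} Name the elements of $A$ as follows: $c_j$ for each column $j$, $r_i$
for each row $i$, and $\alpha_{ij},\beta_{ij}$ for each non-zero entry $M_{ij}$. Let
$\Gamma$ be the graph on $A$ that is the union of the paths
\[
c_j - \alpha_{ij} - \beta_{ij} - r_i\qquad(M_{ij}\ne0).
\]
It has $3E$ edges. We write $a\sim b$ for adjacency.

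\emph{The points.} To an unordered pair $\{s,t\}$ of distinct elements of $\FF_p^*$ we
attach the point $(s+t,st)\in\FF_p\times\FF_p^*$. Distinct pairs give distinct points. We
take the pairs $\{a,b\}\subset A$ that are not edges of $\Gamma$, and the pairs $\{a,t\}$
with $a\in A$ and $t\in T_a$. The sets $T_a\subset\bar A$ are chosen below, with
$|T_{c_j}|=\deg(c_j)-1$ and $|T_a|=1$ for all other vertices. Since
$\sum_a|T_a|=(E-n)+n+2E=3E$, there are $\binom K2=\binom{k+2}2$ points in total.

\emph{The linear system.} The map $f\mapsto F(s,t)=(s-t)f(s+t,st)$ sends polynomials of
total degree at most $k$ injectively to antisymmetric polynomials of degree less than $K$
in each variable. Both spaces have dimension $\binom K2$, so it is an isomorphism.
Moreover, $f$ vanishes at the point of $\{s,t\}$ if and only if $F(s,t)=0$. Put
$\pi(t)=\prod_{b\in A}(t-b)$. By Lagrange interpolation, the polynomials $F$ correspond
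bijectively to the skew-symmetric arrays
\[
y_{ab}=\frac{F(a,b)}{\pi'(a)\pi'(b)}\quad(a,b\in A),
\qquad\text{and}\qquad
F(a,t)=\pi'(a)\,\pi(t)\sum_{b\in A}\frac{y_{ab}}{t-b}\quad(a\in A,\ t\in\bar A).
\]
Hence the polynomials $f$ that vanish at all our points correspond to the skew-symmetric
arrays $y$ that are supported on the edges of $\Gamma$ and satisfy
\begin{equation}\label{eq:local}
\sum_{b\sim a}\frac{y_{ab}}{t-b}=0\qquad\text{for all }a\in A,\ t\in T_a .
\end{equation}
We now choose the sets $T_a$ so that this solution space is isomorphic to $\ker M$.

\emph{Column vertices.} Let $c=c_j$, which has degree at least $1$. Let $T_c$ consist of
the first $\deg(c)-1$ elements of $\bar A$. Equations \eqref{eq:local} at $c$ say that
$\sum_{b\sim c}y_{cb}\prod_{b'\sim c,\,b'\ne b}(t-b')$, a polynomial in $t$ of degree
less than $\deg(c)$, vanishes on $T_c$. So it equals $\xi_j\prod_{\tau\in T_c}(t-\tau)$
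for some $\xi_j\in\FF_p$. Evaluating at the neighbours of $c$, we find that the solutions
at $c$ are exactly
\[
y_{cb}=\kappa_b\,\xi_j\quad(b\sim c),\qquad\text{where }
\kappa_b=\frac{\prod_{\tau\in T_c}(b-\tau)}{\prod_{b'\sim c,\,b'\ne b}(b-b')}\ne0
\]
and $\xi_j$ is arbitrary.

\emph{Middle vertices.} Let $a$ be $\alpha_{ij}$ or $\beta_{ij}$. Let $b$ be its
neighbour towards $c_j$, and let $b'$ be its neighbour towards $r_i$. For $T_a=\{t\}$,
equation \eqref{eq:local} reads
\[
y_{ab'}=\frac{t-b'}{t-b}\;y_{ba}.
\]
As $t$ runs over $\bar A$, the multiplier $(t-b')/(t-b)$ takes $|\bar A|>(p-1)/2$
distinct non-zero values. If $X,X'\subseteq\FF_p^*$ each have more than $(p-1)/2$
elements, then $X$ meets $\gamma/X'$ for every $\gamma\in\FF_p^*$, and so $XX'=\FF_p^*$.
Put $\tau_0=K+1\in\bar A$. We can therefore choose $T_{\alpha_{ij}}$ and $T_{\beta_{ij}}$
so that the product of the two multipliers is
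$M_{ij}(\tau_0-\beta_{ij})/\kappa_{\alpha_{ij}}$. The equations imposed so far determine
$y$ from the free parameters $\xi=(\xi_1,\dots,\xi_n)$, and they give
\[
y_{\beta_{ij}r_i}=M_{ij}\,(\tau_0-\beta_{ij})\,\xi_j .
\]

\emph{Row vertices.} Let $T_{r_i}=\{\tau_0\}$. Equation \eqref{eq:local} at $r_i$ becomes
$\sum_jM_{ij}\xi_j=0$. So the solution space is isomorphic to $\ker M$.

The construction uses counting, iterated products and inverses modulo $p$, and one search
through at most $p^2$ pairs for each non-zero entry of $M$. The searches are independent
of each other. So it is in $\TC$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $f$ be a function. Suppose that, given a prime $p$, an integer $k\le p-2$, and
$\binom{k+2}2$ distinct points of $\FF_p\times\FF_p^*$, one can decide in $\TC$ with one
round of queries to $f$ whether the points lie on a curve of degree $k$. Then $f$ is
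determinant-hard.
\end{cor}
\begin{proof}
Let $Z$ be an integer matrix. Substitute its entries in the matrices of
Theorem~\ref{thm:MV}, and place those matrices in order on the block superdiagonal of a
nilpotent matrix $J$. Then $\det Z=\mathbf u^{\mathsf T}(I-J)^{-1}\mathbf v$ for two
known standard basis vectors $\mathbf u,\mathbf v$. For an integer $\gamma$, the matrix
\[
M_\gamma=\begin{pmatrix}I-J&\mathbf v\\ \mathbf u^{\mathsf T}&\gamma\end{pmatrix}
\]
has determinant $\gamma-\det Z$. Each of its columns contains an entry $1$. Let $n$ be
its order.

By Chebyshev's estimates, there is a polynomially bounded $P>8n^2+1$, depending only on
the input length, such that the product of the primes in $(P,2P]$ exceeds $2|\det Z|$.
For all these primes $p$ and all $0\le\gamma<p$ in parallel, apply
Proposition~\ref{prop:curve} to $M_\gamma$ modulo $p$, and test the resulting points. For
each $p$ exactly one test succeeds, namely the one with $\gamma\equiv\det Z\pmod p$.
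Recover $\det Z$ from these residues by Theorem~\ref{thm:HAB}.
\end{proof}

\subsection{From curves to plethysm}
The group $\FF_p\times\FF_p^*$ is cyclic, so each of its points can be named by a single
exponent. These exponents will be the shifted parts of $\mu$.

\begin{lem}\label{lem:schur}
Let $k\le p-2$, and let $g$ be a primitive root modulo $p$. Given $D=\binom{k+2}2$
distinct points $(u_l,v_l)\in\FF_p\times\FF_p^*$, define $0\le t_l<p(p-1)$ by
\[
t_l\equiv u_l\pmod p,\qquad g^{t_l}\equiv v_l\pmod p .
\]
Order the points so that $t_1>\dots>t_D$, and put $\mu_l=t_l-(D-l)$. Then the points lie
on a curve of degree $k$ if and only if $p$ divides $s_\mu[s_k](1,g,1)$.
\end{lem}
\begin{proof}
The $t_l$ exist and are unique by the Chinese remainder theorem. They are distinct, so
$\mu$ is a partition. Work in $\FF_p[\varepsilon]$. The monomials of
$s_k(1+\varepsilon,g,1)$ are $X_{ij}=(1+\varepsilon)^ig^j$ for $i+j\le k$. The
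bialternant formula is a polynomial identity over $\ZZ$, and so
\begin{equation}\label{eq:bialt}
\det\big(X_{ij}^{\,t_l}\big)=\pm\,s_\mu[s_k](1+\varepsilon,g,1)
\prod_{(i,j)<(i',j')}(X_{ij}-X_{i'j'}),
\end{equation}
for any fixed order on the index pairs. Put $\sigma=\sum_{i+j\le k}i$. We compare the
coefficients of $\varepsilon^\sigma$.

On the left, $X_{ij}^{\,t_l}=w_l^{\,i}v_l^{\,j}$, where
$w_l=(1+\varepsilon)^{t_l}=1+u_l\varepsilon+O(\varepsilon^2)$. The index set is closed
under decreasing $i$. So unitriangular row operations replace this entry by
\[
(w_l-1)^iv_l^{\,j}=\varepsilon^i\big(u_l^{\,i}v_l^{\,j}+O(\varepsilon)\big).
\]
Hence the left-hand side is $\varepsilon^\sigma(V+O(\varepsilon))$, with $V$ as in
\eqref{eq:V}.

On the right, a factor with $j\ne j'$ has constant term $g^j-g^{j'}$, which is non-zero
because $k\le p-2$. A factor with $j=j'$ equals
$(i-i')g^j\varepsilon+O(\varepsilon^2)$, and $i-i'\ne0$ in $\FF_p$. The number of factors
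of the second kind is $\sum_{j=0}^k\binom{k-j+1}2=\sigma$. So the product is
$\varepsilon^\sigma(\kappa+O(\varepsilon))$ with $\kappa\ne0$. We conclude that
$V=\pm\kappa\,s_\mu[s_k](1,g,1)$ in $\FF_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(c)]
By part (b), it remains to show that the coefficients $a^\lambda_{\mu[k]}$ with
$\ell(\lambda)\le3$ are determinant-hard. We verify the hypothesis of
Corollary~\ref{cor:criterion}. The primitive root $g$ and the exponents $t_l$ of
Lemma~\ref{lem:schur} are found by searches of polynomial range. Sorting gives $\mu$.
Since $|\mu|\le Dp^2$, we can write $\mu$ in unary. Now
\[
s_\mu[s_k](1,g,1)=\sum_{\lambda\vdash k|\mu|,\ \ell(\lambda)\le3}
a^\lambda_{\mu[k]}\,s_\lambda(1,g,1).
\]
The sum has polynomially many terms, and each $s_\lambda(1,g,1)$ is computable in $\TC$
by Lemma~\ref{lem:Y}. Query all the coefficients at once, and test whether the sum is
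divisible by $p$.
\end{proof}

\subsection{Skew tableaux}
The determinant \eqref{eq:V} also arises from Lucas's theorem on binomial coefficients.

\begin{thm}[Skew standard Young tableaux]\label{thm:skew}
The function $(\lambda,\mu)\mapsto\#\SYT(\lambda/\mu)$, with unary input, is
determinant-hard.
\end{thm}
\begin{proof}
We use Corollary~\ref{cor:criterion} again. Represent the coordinates of the points by
integers in $[0,p)$. List the numbers $u_l+pv_l$ as $a_1>\dots>a_D$, and list the numbers
$i+pj$ with $i+j\le k$ as $b_1>\dots>b_D$. By Lucas's theorem,
\[
\binom{u+pv}{i+pj}\equiv\binom ui\binom vj\pmod p .
\]
Since $k<p$, the polynomials $\binom ui\binom vj$ with $i+j\le k$ form a basis of the
polynomials of degree at most $k$ over $\FF_p$. So the points lie on a curve of degree
$k$ if and only if $p$ divides $\Delta=\det\big(\binom{a_l}{b_{l'}}\big)_{l,l'}$.

Put $\lambda_l=a_l-(D-l)$ and $\mu_l=b_l-(D-l)$. These partitions have polynomial size.
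If $a_l<b_l$ for some $l$, then the entries in rows $l,\dots,D$ and columns $1,\dots,l$
vanish, and $\Delta=0$. Otherwise $\mu\subseteq\lambda$, and Aitken's formula
\cite[Corollary~7.16.3]{EC2} gives
\[
\Delta=\frac{\prod_la_l!}{(|\lambda|-|\mu|)!\,\prod_lb_l!}\;\#\SYT(\lambda/\mu).
\]
So one query and Theorem~\ref{thm:HAB} give $\Delta$.
\end{proof}

\begin{note}
In \cite[\S5]{GIP26}, the number $\#\SYT(\lambda)$ is placed in $\sharpL$ by computing
its $p$-adic valuations in log-space. The test above needs only the $p$-adic valuation of
$\#\SYT(\lambda/\mu)$. Hence, if these valuations were log-space computable for skew
shapes and unary $p$, then the determinant would be in $\FL$, and $\LL=\NL$.
\end{note}

\end{document}
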